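\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1in,includehead,includefoot]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\let\leq\leqslant
\let\geq\geqslant
\let\setminus\smallsetminus

\newtheoremstyle{lettered}{\medskipamount}{\medskipamount}{\itshape}{}{\bfseries}{.}{.6em}{\thmnumber{#2}}
\theoremstyle{lettered}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{plain}
\newtheorem*{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{subproof}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}
\setlist{noitemsep,topsep=3pt,leftmargin=*}

\begin{document}

\title{Boolean dimension of posets with bounded local dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

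\begin{abstract}
Boolean dimension and local dimension are two variants of the dimension of a poset.
Trotter and Walczak proved that local dimension $3$ implies boolean dimension at most $8443$, whereas local dimension $4$ implies no bound at all.
We lower $8443$ to $6$ and show that it cannot be lowered to $4$.
For posets of height $2$, the optimal bound is $5$.
For every fixed $d\geq 4$, we prove that the largest boolean dimension of an $n$-element poset with local dimension at most $d$ is $\Theta(\log\log n)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Dimension}

All posets in this paper are finite, and logarithms are to base $2$.
A family of linear extensions of a poset $P=(X,{\leq})$ is a \emph{realizer} if every incomparable pair appears in it in both orders.
The least size of a realizer is the \emph{dimension} of $P$, a parameter due to Dushnik and Miller \cite{DM41}.
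We compare two relaxations of this definition.

\subsection*{Boolean dimension}

Given linear orders ${\leq_1},\ldots,{\leq_d}$ on $X$, call the string $\bigl((x\leq_1y),\ldots,(x\leq_dy)\bigr)\in\{0,1\}^d$ the \emph{pattern} of the pair $(x,y)$.
The orders form a \emph{boolean realizer} of $P$ if the pattern of $(x,y)$ determines whether $x\leq y$.
They need not be linear extensions of $P$.
The least size of a boolean realizer is the \emph{boolean dimension} of $P$.
This notion comes from Gambosi, Nešetřil, and Talamo \cite{GNT90} and from Nešetřil and Pudlák \cite{NP89}.
Its maximum over all $n$-element posets is $\Theta(\log n)$ \cite{NP89}.

\subsection*{Local dimension}

A linear extension of a subposet of $P$ is a \emph{partial linear extension} of $P$.
A family of these is a \emph{local realizer} if, whenever $x\not\leq y$, some member of the family puts $y$ below $x$.
The \emph{local dimension} of $P$, introduced by Ueckerdt \cite{Uec}, is the least $d$ for which there is a local realizer using every element at most $d$ times.

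Trotter and Walczak \cite{TW17} found the values of local dimension that force bounded boolean dimension.
Local dimension at most $2$ implies dimension at most $2$.
Local dimension $3$ implies boolean dimension at most $8443$, and the standard examples show that the right bound is at least $4$.
Local dimension $4$ allows arbitrarily large boolean dimension.
The construction behind the last statement is recursive, and every step exponentiates its size, so the lower bound that it gives for $n$-element posets grows more slowly than $\log^*n$.
We are not aware of any later improvement of these bounds; see \cite{BPS+20} for further comparisons of the three parameters.

\subsection*{Results}

We determine the largest boolean dimension to within $1$ for local dimension $3$, and to within a constant factor for every greater fixed bound on the local dimension.
\begin{enumerate}[label=\textup{\bfseries\Alph*.}]\itshape
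\item Every poset with local dimension at most\/ $3$ has boolean dimension at most\/ $6$.
\item Some poset of height\/ $2$ has local dimension\/ $3$ and boolean dimension at least\/ $5$.
\item Every poset of height\/ $2$ with local dimension at most\/ $3$ has boolean dimension at most\/ $5$.
\item Every\/ $n$-element poset with local dimension\/ $d$ has boolean dimension\/ $O(d^2\log\log n)$.
\item For every large\/ $n$, some\/ $n$-element poset has local dimension\/ $4$ and boolean dimension at least\/ $(\frac12-o(1))\log\log n$.
\end{enumerate}
The proofs are given in the next section.

By \ref{thm:A} and \ref{thm:B}, the optimal replacement for $8443$ is $5$ or $6$.
We have not been able to decide which, except for height $2$, where \ref{thm:C} gives the answer $5$.
By \ref{thm:D} and \ref{thm:E}, for every fixed $d\geq 4$, the largest boolean dimension of an $n$-element poset with local dimension at most $d$ is $\Theta(\log\log n)$.
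The proof of \ref{thm:E} uses Tomon's recent construction \cite{Tom26} of $2$-dimensional posets whose cover graphs have large chromatic number.

\section{Proofs}

As in \cite{TW17}, the members of a local realizer are called \emph{gadgets}.
We write $<_g$ for the order of a gadget $g$.
By discarding empty gadgets and adding one-element gadgets, we assume that every element lies in exactly $d$ gadgets, where $d$ is the given bound on the local dimension.
These $d$ gadgets form the \emph{type} of the element.
Any two types intersect, and the types of two incomparable elements have at least two gadgets in common.
We abbreviate $\{a,b,c\}$ to $abc$ and $\{a,b\}$ to $ab$.

Our boolean realizers for \ref{thm:A} and \ref{thm:C} come from the following device, which is used in \cite{TW17} and generalizes the treatment of standard examples in \cite{GNT90}.

\begin{lemma}
Let $L_1,\ldots,L_k$, where $k\geq 1$, be partial linear extensions of $P$.
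Let each of $\mathcal F_1,\ldots,\mathcal F_\ell$ be a family of pairwise disjoint partial linear extensions of $P$.
If for every ordered incomparable pair $(x,y)$ one of all these orders puts $y$ below $x$, then $P$ has boolean dimension at most $k+2\ell$.
\end{lemma}

\begin{proof}
Extend each $L_i$ to a linear extension of $P$.
Add singletons to each $\mathcal F_j$ so that it partitions $X$, and concatenate its members twice, in opposite sequences, keeping the order inside every member.
Both concatenations put $y$ below $x$ exactly when some member of $\mathcal F_j$ does.
Thus the formula $\alpha_1\wedge\cdots\wedge\alpha_k\wedge(\beta_1\vee\beta_1')\wedge\cdots\wedge(\beta_\ell\vee\beta_\ell')$ decides whether $x\leq y$.
\end{proof}

When $d=3$, call a set $H$ of gadgets a \emph{hub} if it contains at least two gadgets of every type.
The gadgets outside a hub $H$ are pairwise disjoint, so the boolean dimension is at most $|H|+2$.

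\begin{theorem}\label{thm:A}
Every poset with local dimension at most\/ $3$ has boolean dimension at most\/ $6$.
\end{theorem}

\begin{proof}
The types form an intersecting family of triples.
We distinguish three cases according to the number of gadgets needed to meet all types.
Maximal intersecting families of triples are classified in \cite{PR}; the first two cases prove directly the little that we need about them.

\medskip\noindent\textbf{Case 1: every pair of gadgets is avoided by some type.}
Suppose first that no two distinct types share two gadgets.
Then all elements in a component of the incomparability graph have the same type, so the component induces a subposet of dimension at most $3$.
Since $P$ is the linear sum of these subposets, it has dimension at most $3$.

Now let $abc$ and $abd$ be distinct types.
We are done if $\{a,b,c,d\}$ is a hub, so by symmetry we may assume that there is a type $aef$ with two further gadgets $e,f$.
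A type avoiding $a$ and $b$ must be $cde$ or $cdf$, say $cde$.
We are also done if there are only six gadgets, so let $g$ be a seventh.

A type containing $g$ meets $abc$, $abd$, $aef$, and $cde$, so it is one of $acg$, $adg$, $aeg$, $beg$.
It is not $aeg$, because a type avoiding $a$ and $e$ would then consist of $f$, $g$, and a common gadget of $abc$, $abd$, and $cde$.
If $acg$ or $adg$ is a type, then so is $beg$, since some type avoids $ac$ or $ad$, respectively.
If $beg$ is a type, then so is $acg$ or $adg$, since some type avoids $be$.
By the symmetry between $c$ and $d$, we may assume that both $acg$ and $beg$ are types.
A type avoiding $a$ and $e$ consists of $f$ and two of $b,c,d$, and it meets $acg$ and $beg$, so it is $bcf$.

A type with only one gadget in $\{a,b,c,e\}$ has this gadget in $abc$.
To meet $abd$, $cde$, $aef$, $bcf$, $acg$, and $beg$, it would also have to contain all of $d,f,g$.
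Hence $\{a,b,c,e\}$ is a hub.

\medskip\noindent\textbf{Case 2: two gadgets $p,q$ meet all types, but no single gadget does.}
Let $G_p$ be the graph whose edges are the pairs $uv$ such that $puv$ is a type avoiding $q$, and define $G_q$ symmetrically.
Every edge of $G_p$ meets every edge of $G_q$.
If some edge $uv$ of one of these graphs meets all edges of the same graph, then $\{p,q,u,v\}$ is a hub.
Otherwise, the two graphs have no common edge, and each has two disjoint edges.
It follows that both are bipartite.
Fix a bipartition of each, with classes numbered $1$ and $2$.

For $j\in\{1,2\}$ and a gadget $g\neq p,q$, let $g_j$ be the restriction of $g$ to
\begin{itemize}
\item the elements of type $pqg$,
\item the elements of $g$ outside $q$, provided that $g$ is in class $j$ of $G_p$,
\item the elements of $g$ outside $p$, provided that $g$ is in class $j$ of $G_q$.
\end{itemize}
For fixed $j$, the orders $g_j$ are pairwise disjoint.
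An element outside $q$ is comparable to every element outside $p$, as $G_p$ and $G_q$ have no common edge.
Therefore, any two incomparable elements of $g$ lie together in $g_1$ or in $g_2$.
The lemma applies with $k=\ell=2$.

\medskip\noindent\textbf{Case 3: some gadget $L_0$ contains all elements.}
Let $<_0$ be its order.
Call the other gadgets \emph{vertices}, and call the pair of vertices containing an element its \emph{edge}.
We will select one vertex of the edge of every element as its \emph{center}.
Three linear extensions will take over the work of the centers, and the remaining occurrences will form one family of disjoint orders.

If $x<_0y$ and the edges of $x$ and $y$ are disjoint, then $x<y$ in $P$.
Let $\prec$ be the transitive closure of the set of such pairs $(x,y)$.
Call two elements \emph{twins} if they have the same edge and neither precedes the other in $\prec$.
An element whose edge is disjoint from theirs lies on the same side of both, so twins have the same predecessors and the same successors in $\prec$.
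Identifying twins, we obtain a poset $(Q,{\prec})$, whose members we call \emph{points}.
Distinct incomparable points are \emph{adjacent}.
For a down-set $D$ of $Q$, let $\partial D$ be the set of points of $D$ that are adjacent to a point outside $D$.
The following facts are immediate.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{f:cover} Points with disjoint edges are comparable. If a point covers another, their edges are disjoint.
\item\label{f:anti} The edges of adjacent points have exactly one common vertex. Thus an antichain of $Q$ is either a \emph{star}, in which all edges have a common vertex, or a \emph{triangle}, with edges $ab,bc,ca$. The common vertex of a star with at least two points is its \emph{apex}.
\item\label{f:min} Every point of $\partial D$ is adjacent to a minimal point of $Q\setminus D$.
\item\label{f:up} If $x\prec y$ and $y\in D$, then every point outside $D$ that is adjacent to $x$ is adjacent to $y$. In particular, $x\in\partial D$ implies $y\in\partial D$.
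\end{enumerate}
A down-set $D$ is \emph{clean} if $\partial D$ is an antichain.
The \emph{bag} of two down-sets $D\subseteq D'$ is the set $\partial D\cup(D'\setminus D)$.
It contains $\partial D'$.

\begin{claim}\label{cl:step}
For every clean down-set $D\neq Q$, there is a clean down-set $D'\supsetneq D$ such that
\begin{enumerate}[label=\textup{(\roman*)},widest=ii]
\item\label{s:star} the edges of all points of $(D'\setminus D)\cup\partial D'$ have a common vertex, or
\item\label{s:four} the edges of the points in the bag of $D$ and $D'$ span at most four vertices.
\end{enumerate}
\end{claim}

\begin{subproof}
Let $Y=\partial D$, and let $M$ be the set of minimal points of $Q\setminus D$.
For $m\in M$, let $R(m)=\{y\in Y\colon y\prec m\}$.
Since $Y$ is an antichain, \ref{f:up} shows that $m$ covers every point of $R(m)$.
Thus $R(m)$ consists of the points of $Y$ whose edges are disjoint from that of $m$.
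Choose $m\in M$ with $|R(m)|$ minimum.

If $R(m)=\varnothing$, then $Y\cup\{m\}$ is a star or a triangle, and we take $D'=D\cup\{m\}$.

Suppose that $R(m)=\{s\}$, and let $K$ be the set of four vertices spanned by the edges of $s$ and $m$.
All other points of $Y$ are adjacent to both $s$ and $m$, so their edges lie in $K$.
Start with $D'=D\cup\{m\}$, and repeat the following step while $D'$ is not clean.
By \ref{f:up}, there are $x,y\in\partial D'$ such that $y$ covers $x$.
Their edges partition $K$.
By \ref{f:min} and \ref{f:up}, some minimal point of $Q\setminus D'$ is adjacent to both, so its edge lies in $K$.
Add it to $D'$.
The process ends with a clean down-set satisfying \ref{s:four}.

Finally, suppose that $R(m)$ contains two points $s,s'$, with edges $ap,ap'$.
Let $z\in M$ be adjacent to $s$.
By the choice of $m$, there is a point in $R(z)\setminus R(m)$.
It is adjacent to $s$, $s'$, and $m$, so it has edge $aq$, where $m$ has edge $vq$ and the vertices $a,p,p',q,v$ are distinct.
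The edge of $z$ avoids $aq$ and meets $ap$ and $vq$, so it is $vp$.
By the same argument, a point of $M$ adjacent to $s'$ has edge $vp'$ or $qp'$, and the latter is excluded because it misses $vp$.
Thus $M$ has points with edges $vp,vp',vq$ and is a star with apex $v$, while $Y$ is a star with apex $a$.

Let $D'=D\cup M$.
Suppose that the edge of some $y\in Y\cap\partial D'$ avoids $v$.
Then it is disjoint from two of $vp,vp',vq$, and the two corresponding points of $M$ lie above $y$.
By \ref{f:min} and \ref{f:up}, some minimal point $m'$ of $Q\setminus D'$ is adjacent to $y$ and to these two points.
Since $m'$ covers a point of $M$, its edge avoids $v$.
It therefore consists of the other ends of those two edges and misses the edge of $y$, a contradiction.
Hence every point of $Y\cap\partial D'$ has $v$ in its edge and is adjacent to all of $M$.
So $D'$ is clean and satisfies \ref{s:star}.
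\end{subproof}

We choose centers for points, and elements inherit them.
An antichain whose points have centers is \emph{well centered} if it is
\begin{itemize}
\item a set of at most one point, or
\item a larger star whose apex is the center of all but at most one of its points, or
\item a triangle whose points have only two distinct centers.
\end{itemize}
In a nonempty well centered antichain, all centers lie in the edge of a single point.
Let $D$ be a clean down-set with centers chosen so that $\partial D$ is well centered.
An \emph{extension} of $D$ is a clean down-set $D'\supsetneq D$ with a choice of centers on $D'\setminus D$ such that $\partial D'$ is well centered and the bag of $D$ and $D'$ has at most three distinct centers.

\begin{claim}\label{cl:extend}
If $D\neq Q$, then $D$ has an extension.
\end{claim}

\begin{subproof}
Take $D'$ from Claim \ref{cl:step}, and let $Y=\partial D$ and $Y'=\partial D'$.
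We first check that $Y\cap Y'$ is well centered.
This can fail only if $Y$ is a triangle and exactly one point $y\in Y$ is outside $Y'$.
In that case, let $m$ be a minimal point of $Q\setminus D$ adjacent to $y$.
Then $m\in D'$.
By \ref{f:anti}, the point $m$ lies above a point of $Y\cap Y'$, so $m\in Y'$ by \ref{f:up}.
This is impossible, as $Y'$ is an antichain.

Let $S$ be the edge of a point of $Y$ containing all centers of $Y$, or $S=\varnothing$ if $Y=\varnothing$.
In case \ref{s:star}, make the common vertex the center of every point of $D'\setminus D$.
This gives an extension.

In case \ref{s:four}, define a set $W$ of vertices as follows.
If $|Y'|\leq 1$, let $W=\varnothing$.
If $Y'$ is a larger star, let $W$ consist of its apex.
If $Y'$ is a triangle, let $W$ consist of two of its vertices, including all those that lie in $S$.
In the last case, at most one vertex of $S$ lies outside the triangle, so always $|S\cup W|\leq 3$.
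Extend $S\cup W$ to a set $C$ of at most three vertices that omits at most one vertex spanned by the bag.
Every edge in the bag meets $C$.
Choose all new centers in $C$, and choose those of the points of $Y'$ in $W$ if $W\neq\varnothing$.
This gives an extension.
\end{subproof}

Construct down-sets $\varnothing=D_0\subsetneq D_1\subsetneq\cdots\subsetneq D_r=Q$ by letting $D_i$ be a \emph{largest} extension of $D_{i-1}$.
Let $Y_i=\partial D_i$, and let $B_i$ be the bag of $D_{i-1}$ and $D_i$.
Whenever $Y_i$ is a star with apex $w$, we make $w$ the center of all points of $Y_i\setminus D_{i-1}$ before going on.
We may do so, because $w$ is already a center in $B_i$.
Observe that $B_i\cap B_{i+1}=Y_i$, that the bags containing any given point are consecutive, and that any two adjacent points share a bag.
From now on, we also regard sets of points as sets of elements.
Elements that are incomparable in $P$ share a bag.

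Suppose that $Y_i$ is nonempty and all its points have the same center $w$.
For distinct vertices $c,u\neq w$, say that $c$ \emph{blocks} $u$ at $i$ if there are elements $x,z,y,y'$ such that
\begin{itemize}
\item $x\in B_i\setminus Y_i$ has edge $cu$ and center $c$,
\item $z\in B_{i+1}\setminus Y_i$ has edge $cu$ and center $u$,
\item $y,y'\in Y_i$ have edges $wc$ and $wu$, respectively, and $y'<_0x$ and $z<_0y$.
\end{itemize}

\begin{claim}\label{cl:matching}
At any $i$, every vertex blocks at most one vertex and is blocked by at most one vertex.
\end{claim}

\begin{subproof}
We index the witnesses of two blocking pairs by $1$ and $2$.
Suppose that distinct $c_1,c_2$ block $u$.
The elements $y_1\in D_i$ and $z_2\notin D_i$ have disjoint edges, so $y_1\prec z_2$.
Likewise $y_2\prec z_1$.
Hence $y_1<_0z_2<_0y_2<_0z_1<_0y_1$, which is impossible.

Suppose that $c$ blocks distinct $u_1,u_2$.
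The elements $x_1\in D_i\setminus Y_i$ and $y_2'\in Y_i$ have disjoint edges, so $x_1\prec y_2'$ by \ref{f:up}.
Likewise $x_2\prec y_1'$.
Hence $x_1<_0y_2'<_0x_2<_0y_1'<_0x_1$, which is impossible.
\end{subproof}

We color the points with three colors so that
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{c:bag} two points in a common bag have the same color if and only if they have the same center,
\item\label{c:block} if $c$ blocks $u$ at $i$, then the color of the center $c$ in $B_i$ differs from that of the center $u$ in $B_{i+1}$.
\end{enumerate}
This is done bag by bag.
The centers occurring in $Y_i$ keep their colors in $B_{i+1}$, and the other centers of $B_{i+1}$ receive distinct remaining colors.
If there is a blocking pair at $i$, then $Y_i$ has one center $w$, and each of $B_i,B_{i+1}$ has at most two other centers.
By Claim \ref{cl:matching}, we can assign the two remaining colors so that \ref{c:block} holds.

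A \emph{demand} is a triple $(x,y,g)$, where $g$ is a vertex, $x<_0y$, and $y<_gx$.
For every ordered incomparable pair $(x,y)$, either $y<_0x$ or there is a demand $(x,y,g)$.
Restrict every vertex $g$ to the elements whose center is not $g$.
These restrictions form a family $\mathcal F$ of pairwise disjoint orders, which puts $y$ below $x$ for every demand $(x,y,g)$ in which neither $x$ nor $y$ has center $g$.
For each other demand, choose one of $x,y$ with center $g$ as its \emph{anchor}, and give the demand the color of its anchor.

\begin{claim}\label{cl:reverse}
For each color, some linear extension of $P$ puts $y$ below $x$ for all demands $(x,y,g)$ of that color.
\end{claim}

\begin{subproof}
Otherwise, there is a strict alternating cycle \cite{TM77}: demands $(x_j,y_j,g_j)$ of that color, indexed by $j\in\mathbb Z_k$ with $k\geq 2$, such that $x_j\leq y_l$ in $P$ if and only if $l=j+1$.
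Elements from different chains $\{x_j,y_{j+1}\}$ are incomparable in $P$.
The vertices $g_j$ are not all equal, as that gadget would contain a cycle.
So take $j$ with $g_j\neq g_{j+1}$, and denote the demands $j$ and $j+1$ by $(x,y,c)$ and $(y',z,u)$.

Their anchors have the same color and different centers.
By \ref{c:bag}, they share no bag, so they belong to the same chain.
Thus the anchors are $x$ and $z$, possibly after exchanging the two demands when $k=2$.
We have $x\prec z$, the centers of $x$ and $z$ are $c$ and $u$, and each of $y,y'$ is incomparable in $P$ to both $x$ and $z$.
Let $B_i$ be the last bag containing $x$, and let $B_{i'}$ be the first bag containing $z$.
Then $i<i'$, and $y,y'$ lie in all of $Y_i,\ldots,Y_{i'-1}$.
By \ref{c:bag},
\begin{equation}\label{eq:neither}
\text{a point sharing a bag with $x$ and a bag with $z$ has center neither $c$ nor $u$.}\tag{$*$}
\end{equation}
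Hence $y$ has edge $wc$ and center $w$, and $y'$ has edge $w'u$ and center $w'$, for some $w,w'\notin\{c,u\}$.
As $Y_i$ is an antichain, these edges meet, so $w=w'$.
The edge of $x$ contains $c$ and meets $wu$.
It is not $wc$, since $x$ and $y$ would then be twins with different centers.
So $x$ has edge $cu$, and so does $z$, by the same argument.
Now $y<_cx<_cz$, and the incomparable elements $y,z$ share only the gadgets $L_0$ and $c$.
Therefore $z<_0y$.
Similarly, $x<_uz<_uy'$ gives $y'<_0x$.

Suppose that $i'>i+1$, so that $y,y'\in Y_{i+1}$.
A point of $D_{i+1}\setminus D_i$ is not below $y$ or $y'$.
Nor is it above one of them, as it would then belong to the antichain $Y_{i+1}$ by \ref{f:up}.
Thus it is adjacent to both, and its edge contains $w$ or equals $cu$.
Change its center to $w$ or $c$, respectively.
After these changes, all centers in $B_i\cup B_{i+1}$ occur in $B_i$.
The antichain $Y_{i+1}$ is still well centered: either it is a star with apex $w$, in which centers were changed only to $w$, or it is a triangle with two points centered at $w$.
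Thus $D_{i+1}$ is an extension of $D_{i-1}$ larger than $D_i$, a contradiction.

Hence $i'=i+1$, and \eqref{eq:neither} applies to every point of $Y_i$.
No such point has edge $cu$, so $Y_i$ is a star with apex $w$.
Suppose that some $p\in Y_i$ has a center $v\neq w$.
By our choice of centers, $p\in D_{i-1}$, and so $p\in Y_{i-1}$.
By \eqref{eq:neither}, the edge $wv$ of $p$ is disjoint from the edge $cu$ of $x$.
If $p\prec x$, then $x\in Y_i$ by \ref{f:up}, contrary to the choice of $i$.
If $x\prec p$, then $x\in B_i\cap D_{i-1}=Y_{i-1}$, although $Y_{i-1}$ is an antichain.
So all points of $Y_i$ have center $w$.
We have shown that $c$ blocks $u$ at $i$.
By \ref{c:block}, the colors of $x$ and $z$ differ, a contradiction.
\end{subproof}

The lemma now applies with $k=4$ and $\ell=1$ to $L_0$, the three linear extensions from Claim \ref{cl:reverse}, and the family $\mathcal F$.
\end{proof}

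\begin{theorem}\label{thm:B}
Some poset of height\/ $2$ has local dimension\/ $3$ and boolean dimension at least\/ $5$.
\end{theorem}

\begin{proof}
Let $N$ be large, and let all indices range over $[N]=\{1,\ldots,N\}$.
The poset $P$ has minimal elements $a_{t,i}$ and $c_{t,s}$ and maximal elements $b_{s,i}$ and $z_t$, with
\begin{alignat*}{2}
a_{t,i}<b_{s,i'}&\iff i\neq i',\qquad\qquad& a_{t,i}<z_{t'}&\iff t=t',\\
c_{t,s}<b_{s',i}&\iff s\leq s',& c_{t,s}<z_{t'}&\iff t=t'.
\end{alignat*}
Let $A_t$ list all elements $a_{t,i}$ and $c_{t,s}$ with the given $t$.
Let $B_s$ and $C_s$ list all elements $b_{s,i}$ and all elements $c_{t,s}$, respectively, with the given $s$.
Denote reversal of a list by a star.
Take the gadgets
\begin{gather*}
A_1<z_1<\cdots<A_N<z_N<B_N^*<\cdots<B_1^*,\\
A_N^*<z_N<\cdots<A_1^*<z_1,\\
C_1<B_1<\cdots<C_N<B_N<z_1<\cdots<z_N,
\end{gather*}
and, for every $i$, the gadget $b_{1,i}<\cdots<b_{N,i}<a_{1,i}<\cdots<a_{N,i}$.
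They form a local realizer using every element three times.

Suppose that $P$ has a boolean realizer of size $4$.
We consider only pairs of distinct elements, so we are free to reverse any of the four orders.
Call the pattern of $(x,y)$ \emph{accepted} if $x<y$ and \emph{rejected} otherwise.
As in the lower bounds of \cite{BPS+20}, we first make the orders homogeneous.
Color every choice of two values of $t$, two values of $s$, and two values of $i$ by the restrictions of the four orders to the elements with these indices.
By the product Ramsey theorem \cite{GRS90}, if $N$ is large enough, there are three values of each kind within which all choices have the same color.
Keep only these values and rename them $1,2,3$.
In each order, the comparison of two elements now depends only on their letters and on how their indices of the same kind compare.

Say that an order \emph{links $a$ with $z$} if its comparison of $a_{t,i}$ with $z_{t'}$ is not constant.
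In such an order, for $t<t'$, one of $z_t,z_{t'}$ separates all $a_{t,i}$ from all $a_{t',i'}$.
Thus the order sorts the elements $a$ by $t$, increasingly or decreasingly, and the comparison with $z_2$ changes exactly once along $a_{1,1},a_{2,1},a_{3,1}$.
The comparison in $P$ changes twice, so at least two orders link $a$ with $z$.
Likewise, at least two orders link $a$ with $b$, and each of them sorts both the elements $a$ and the elements $b$ by $i$.
No order sorts the elements $a$ both by $t$ and by $i$.
We may therefore assume that exactly the orders $1,2$ link $a$ with $z$, and exactly the orders $3,4$ link $a$ with $b$.

After reversals, the orders $1,2$ put every $a$ below every $b$, and the orders $3,4$ put every $a$ below every $z$.
In the orders $1,2$, the element $z_2$ lies between two elements $a$, so every $z$ is below every $b$.
Similarly, the orders $3,4$ put every $b$ below every $z$.
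We now determine rejected patterns.
\begin{enumerate}[label=\arabic*.]
\item The pairs $(z,b)$ and $(b,z)$ show that $1100$ and $0011$ are rejected.
\item The patterns of $(a_{1,1},b_{1,2})$ and $(a_{1,3},b_{1,2})$ are accepted, begin with $11$, and differ in both remaining bits. So they are $1110$ and $1101$. The reverse pairs show that $0001$ and $0010$ are rejected. Moreover, the orders $3,4$ sort by $i$ in opposite directions.
\item If the orders $1,2$ sorted by $t$ in the same direction, some pair of elements $a$ would have pattern $1110$. So they sort in opposite directions, and pairs of elements $a$ show that $1010$, $1001$, $0110$, and $0101$ are rejected.
\item The pairs $(a_{1,1},z_2)$, $(a_{3,1},z_2)$ and their reverses show that $1011$, $0111$, $0100$, and $1000$ are rejected.
\item The pattern of $(a_{2,1},z_2)$ is accepted and ends with $11$, so it is $1111$. Hence $0000$ is rejected.
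\end{enumerate}
All twelve patterns not beginning with $11$ are rejected, so the orders $1,2$ are linear extensions.

Since $c_{1,2}<b_{2,1}$ and $c_{1,2}\not<b_{1,1}$, some order puts $c_{1,2}$ between $b_{1,1}$ and $b_{2,1}$.
By homogeneity, it separates all $b_{1,i}$ from all $b_{2,i'}$.
It does not sort the elements $b$ by $i$, so it is order $1$ or $2$.
But these orders put $c_{1,2}$ below $z_1$ and $z_1$ below every $b$, a contradiction.

Thus $P$ has boolean dimension at least $5$.
Its local dimension is exactly $3$, because local dimension at most $2$ implies dimension at most $2$ \cite{TW17}.
\end{proof}

\begin{theorem}\label{thm:C}
Every poset of height\/ $2$ with local dimension at most\/ $3$ has boolean dimension at most\/ $5$.
\end{theorem}

\begin{proof}
Partition $X$ into a set $X_0$ of minimal elements and a set $X_1$ of maximal elements.
Within each part, any two types share at least two gadgets, so all types contain a common pair or all lie in a set of four gadgets.
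It suffices to find a hub of size at most $3$ or to merge the gadgets into at most five partial linear extensions.

Suppose that all types in $X_0$ contain a pair $ab$ and all types in $X_1$ contain a pair $cd$.
If these pairs meet, their union is a hub, so assume that they are disjoint.
If $X_0$ has no types other than $abc$ and $abd$, then $acd$ is a hub, and a symmetric argument applies to $X_1$.
Otherwise, there are types $abe$ in $X_0$ and $cde'$ in $X_1$ with $e,e'\notin\{a,b,c,d\}$.
Any two such types have $e=e'$, so there are only five gadgets.

By duality, we may now assume that the types in $X_0$ are at least three of the triples in a set $K$ of four gadgets.
A gadget outside $K$ contains only maximal elements, so it can be placed on top of any gadget disjoint from it.
If the types in $X_1$ lie in a set $K'$ of at most four gadgets, we place the gadgets of $K'\setminus K$ on top of distinct gadgets of $K\setminus K'$, which leaves four orders.
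Otherwise, $X_1$ has at least three types, all containing a pair $cd$.
This pair meets $K$, since at most one gadget is common to all types in $X_0$.
If $c,d\in K$, then any three gadgets of $K$ including $c$ and $d$ form a hub.
If $c\in K$ and $d\notin K$, then the gadgets outside $K\cup\{d\}$ are disjoint from each other and from those in $K\setminus\{c\}$.
Stacking them on top of one gadget of $K\setminus\{c\}$ leaves five orders.
\end{proof}

\begin{theorem}\label{thm:D}
Every\/ $n$-element poset with local dimension\/ $d$ has boolean dimension\/ $O(d^2\log\log n)$.
\end{theorem}

\begin{proof}
Number the gadgets and concatenate them into one list of length $dn$, counting gadgets and positions from $0$.
For $1\leq p\leq d$, let $\gamma_p(x)$ and $\pi_p(x)$ be the number of the gadget and the position of the $p$th occurrence of $x$.
Then $x\leq y$ if and only if there are no $p,q$ with $\gamma_p(x)=\gamma_q(y)$ and $\pi_p(x)>\pi_q(y)$.
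We construct linear orders whose pattern determines all these comparisons.

One linear order and its reverse detect whether $x=y$, so assume that $x\neq y$.
For any function $F\colon X\to\mathbb Z$, two linear orders determine the sign of $F(x)-F(y)$: sort by $F$ twice, breaking ties in opposite ways.
We say that these orders \emph{record} $F$.
Recording all $\gamma_p$ and $\pi_p$ settles the comparisons with $p=q$.

For $p<q$, let $(f,g)$ be $(\gamma_p,\gamma_q)$ or $(\pi_p,\pi_q)$.
Thus $0\leq f(x)<g(x)<2^h$ for all $x$, where $h=\lceil\log(dn)\rceil$.
We determine the sign of $f(x)-g(y)$ with $O(\log h)$ orders, in the spirit of the bound on the dimension of interval orders in \cite{FHRT92}.
Let $\ell(x)\in\{1,\ldots,h\}$ be the least $\ell$ with $\lfloor f(x)/2^\ell\rfloor=\lfloor g(x)/2^\ell\rfloor$, and let $m(x)$ be this common value.
Record $m$.
For every binary digit $\ell_k$ of $\ell$, record $\ell_k$ and the two functions
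\[F_k=(1-\ell_k)f+\ell_kg,\qquad G_k=\ell_kf+(1-\ell_k)g.\]
If $\ell_k(x)<\ell_k(y)$ for some $k$, then $f(x)-g(y)=F_k(x)-F_k(y)$.
If $\ell_k(x)>\ell_k(y)$ for some $k$, then $f(x)-g(y)=G_k(x)-G_k(y)$.
Otherwise $\ell(x)=\ell(y)$.
In that case, if $m(x)\neq m(y)$, then $f(x)-g(y)$ has the sign of $m(x)-m(y)$.
If $m(x)=m(y)$, then $f(x)$ lies in the lower half and $g(y)$ in the upper half of the same dyadic interval, so $f(x)<g(y)$.

The comparisons with $p>q$ follow by exchanging $x$ and $y$.
Since $d\leq n$, we have used $O(d^2\log h)=O(d^2\log\log n)$ orders in total.
\end{proof}

\begin{theorem}\label{thm:E}
For every large\/ $n$, some\/ $n$-element poset has local dimension\/ $4$ and boolean dimension at least\/ $(\frac12-o(1))\log\log n$.
\end{theorem}

\begin{proof}
As in \cite{TW17}, we build the poset from the edges of a digraph with large chromatic number, using two linear extensions and one gadget per vertex.
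We replace every edge by a grid, which forces each order of a boolean realizer to choose between the two ends of the edge.
The final counting step is the arc-coloring argument of \cite{HE72}; compare also the orientation coverings of \cite{EGK10}.

Tomon \cite[Theorem 2]{Tom26} proved that, for an absolute constant $c>0$ and every $m$, there is an $m$-element poset of dimension at most $2$ whose cover graph has chromatic number at least $2^{c\sqrt{\log m}}$.
Given $d\geq 1$, let $R=(V,{\leq_R})$ be such a poset with $\log m=\lceil 4^d/c^2\rceil+3$.
Its cover graph $G=(V,E)$ has $\chi(G)>2^{2^d}$.
In particular, $d\leq m$.
We write every edge as $uv$ with $u<_Rv$.

Let $N=m^{36d+4}$ and $X=E\times[N]\times[N]$.
Define $P=(X,{\leq})$ by
\[(uv,p,q)<(u'v',p',q')\iff u<_Ru'\text{ and }(v\neq u'\text{ or }q\leq p').\]
This relation is transitive, because $u<_Ru'<_Ru''$ implies that $u''$ does not cover $u$.
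Take two linear extensions realizing $R$, and replace every vertex $u$ by the list of all elements of the form $(uv,p,q)$, using opposite lists in the two extensions.
For every $v\in V$, add a gadget on the elements of the forms $(uv,p,q)$ and $(vw,p',q')$, sorting the former by $q$ and the latter by $p'$ on a common scale, with the former first in case of a tie.
The elements of either form are an antichain, so this is a partial linear extension of $P$.
Together, these orders form a local realizer using every element four times.

Suppose that $P$ has a boolean realizer of size $d$.
Cut each of its orders into \emph{buckets} of $N^2/m^{16}$ consecutive elements.
There are at most $m^{18}$ buckets per order.
Say that an element $(e,p,q)$ \emph{follows the head} in order $k$ if its bucket in that order contains $(e,p',q)$ for at least $N/m^5$ values of $p'$.
Say that it \emph{follows the tail} in order $k$ if that bucket contains $(e,p,q')$ for at least $N/m^5$ values of $q'$.

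Choose $r_v\in[N]$ uniformly and independently for all $v\in V$, and let $x_{uv}=(uv,r_u,r_v)$.
There are at most $m^2$ edges and at most $m^3$ pairs of consecutive edges $uv,vw$.
We bound the probabilities of three events.
\begin{enumerate}[label=\arabic*.,itemsep=3pt]
\item \emph{Some $x_e$ follows both the head and the tail in the same order.}
Fix $e$ and a bucket.
At most $(N^2/m^{16})/(N/m^5)=N/m^{11}$ values of $q$ occur among the elements $(e,p,q)$ of this bucket that follow the head.
The same bound holds for the values of $p$ among those that follow the tail.
So at most $N^2/m^{22}$ of them follow both.
The event has probability at most $m^2\cdot dm^{18}\cdot m^{-22}\leq 1/m$.
\item \emph{For some consecutive edges $uv,vw$, the elements $x_{uv},x_{vw}$ share a bucket in no order.}
Fix these edges and the values $r_u,r_w$.
Suppose that this happens for two values $r<r'$ of $r_v$ that give the same $2d$ buckets of $x_{uv}$ and $x_{vw}$.
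Then the pairs
\[\bigl((uv,r_u,r),(vw,r,r_w)\bigr)\quad\text{and}\quad\bigl((uv,r_u,r'),(vw,r,r_w)\bigr)\]
have the same pattern, although only the first is comparable in $P$.
So it happens for at most $m^{36d}$ values of $r_v$.
The event has probability at most $m^3\cdot m^{36d}/N=1/m$.
\item \emph{For some consecutive edges $uv,vw$, the elements $x_{uv},x_{vw}$ share a bucket in an order in which $x_{uv}$ does not follow the head or $x_{vw}$ does not follow the tail.}
Fix these edges, the order, and the values $r_v,r_w$, which determine the bucket of $x_{vw}$.
Fewer than $N/m^5$ values of $r_u$ put $x_{uv}$ in this bucket without making it follow the head.
A symmetric bound holds for the tail.
The event has probability at most $m^3\cdot 2d\cdot m^{-5}\leq 2/m$.
\end{enumerate}
Since $m>4$, we can fix an outcome in which none of these events occurs.

Let $S(e)\subseteq[d]$ be the set of orders in which $x_e$ follows the head.
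For consecutive edges $uv,vw$, an order in which $x_{uv}$ and $x_{vw}$ share a bucket belongs to $S(uv)\setminus S(vw)$.
Color every vertex $v$ by the family $\{S(uv)\colon uv\in E\}$.
For an edge $vw$, the set $S(vw)$ belongs to the color of $w$ but not to that of $v$.
Thus $\chi(G)\leq 2^{2^d}$, a contradiction.

So $P$ has boolean dimension greater than $d$ and at most $m^{72d+10}=2^{O(d4^d)}$ elements.
Given a large $n$, take the greatest $d$ with $m^{72d+10}\leq n$.
Then $d\geq(\frac12-o(1))\log\log n$.
Add a chain on top of $P$, and on top of the two linear extensions, to obtain exactly $n$ elements.
The local dimension remains at most $4$, and by \ref{thm:A} it equals $4$ once $d\geq 6$.
\end{proof}

\end{document}
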